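\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Solving Two Problems on Latin Squares with Rectangular Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Latin squares in which prescribed regions contain every symbol go back to the work of Behrens in 1956, and Sudoku is their best known example. In 2017, Hammer and Hoffman considered squares which obey the Sudoku rule for several box shapes at once. An $(a,b)$-Sudoku pair Latin square obeys it both for the $a\times b$ boxes and for the $b\times a$ boxes. Carrigan \emph{et al.}\ constructed such squares for $a=3$ in 2022, and the general existence problem was left open. We prove that they exist for all $a$ and $b$, and that in fact any two box shapes can be imposed together. There are at least $(n/e^4)^{n^2}$ such squares of order $n=ab$, and the constant $e^4$ is best possible. We also consider a single partition into rectangles of different shapes. We show that it can be realized by a Latin square whenever there are only two shapes, even if the rows and columns of a region are not consecutive. This answers a question of Courtiel and Vaughan on the torus. Finally, we show that every partition of an $n\times n$ array into rectangles of area $n$ can be realized when $n$ is a prime power.
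\end{abstract}

\section{Introduction}

In a field trial, $n$ treatments are compared on a square field which has been divided into $n^2$ plots. The quality of the soil varies from place to place, and so it is customary to use each treatment once in every row and once in every column. Such a layout may still gather one treatment into a small part of the field. To prevent this, Behrens~\cite{Behrens} proposed dividing the field also into $n$ regions of equal size and using each treatment once in every region. The same requirement later became familiar from Sudoku. An account of both subjects is given in~\cite{BCC}.

We write $[n]=\{1,\dots,n\}$ and call the elements of $[n]\times[n]$ \emph{cells}. The cell $(i,j)$ lies in row $i$ and column $j$. An \emph{array} of order $n$ assigns one of $n$ symbols to each cell. A set $S$ of cells is \emph{balanced} in an array if every symbol occurs in $S$ exactly $|S|/n$ times. Thus a \emph{Latin square} is an array in which all rows and columns are balanced.

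\begin{definition}
A \emph{(gerechte) framework} of order $n$ is a partition of the cells into $n$ \emph{regions} of $n$ cells each. A Latin square \emph{realizes} the framework if every region is balanced in it. A framework is \emph{realizable} if some Latin square realizes it.
\end{definition}

When $n=ab$, we denote by $\B_{a,b}$ the framework obtained by cutting the array after every $a$th row and after every $b$th column. Its regions are called the $a\times b$ \emph{boxes}. The solutions of the usual Sudoku are the Latin squares which realize $\B_{3,3}$.

\begin{definition}
A Latin square of order $n=ab$ is an \emph{$(a,b)$-Sudoku pair Latin square} if it realizes both $\B_{a,b}$ and $\B_{b,a}$. A Latin square of order $n$ is a \emph{factor pair Latin square} if it realizes $\B_{a,n/a}$ for every divisor $a$ of $n$.
\end{definition}

\begin{example}
The same Latin square is drawn below twice, first with its $2\times3$ boxes and then with its $3\times2$ boxes.
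\[
\begin{array}{|ccc|ccc|}
\hline
1&2&3&4&5&6\\
4&5&6&1&2&3\\ \hline
3&6&2&5&1&4\\
5&1&4&3&6&2\\ \hline
2&3&1&6&4&5\\
6&4&5&2&3&1\\ \hline
\end{array}
\qquad\qquad
\begin{array}{|cc|cc|cc|}
\hline
1&2&3&4&5&6\\
4&5&6&1&2&3\\
3&6&2&5&1&4\\ \hline
5&1&4&3&6&2\\
2&3&1&6&4&5\\
6&4&5&2&3&1\\ \hline
\end{array}
\]
All twelve boxes are balanced, so this is a $(2,3)$-Sudoku pair Latin square. The $1\times6$ and $6\times1$ boxes are the rows and the columns. Hence it is also a factor pair Latin square.
\end{example}

Factor pair Latin squares were introduced by Hammer and Hoffman~\cite{HH}. They constructed them when the order is a prime power or twice a prime, and they showed that there are none for certain orders, such as $12$. Carrigan, Diaz, Hammer, Lorch and Lorch~\cite{CDHLL} constructed $(3,b)$-Sudoku pair Latin squares for every $b$, and the squares of order $6$ were counted in~\cite{CHLLO}. The following problem is left largely open in~\cite{CDHLL}.

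\begin{problem}[\cite{CDHLL}]\label{ProbPair}
For which positive integers $a$ and $b$ does an $(a,b)$-Sudoku pair Latin square exist?
\end{problem}

Rectangles of different shapes can also be mixed within one framework. Vaughan~\cite{Vaughan} proved that deciding the realizability of a general framework is NP-complete, and asked whether every framework with rectangular regions is realizable. Courtiel and Vaughan~\cite{CV} confirmed this when each region is an $s\times t$ or a $t\times s$ rectangle, and when the regions are arranged in columns or in a tree structure. They also raised the following question.

\begin{problem}[\cite{CV}]\label{ProbTorus}
Is a framework of $s\times t$ and $t\times s$ rectangles still realizable if the array is drawn on a torus, so that the rectangles may wrap around its edges?
\end{problem}

We solve both problems. Section~\ref{SecColour} collects the facts on edge-colourings that we need. In Section~\ref{SecPair}, we prove that any two box frameworks of the same order have a common realization. Consequently, the answer to Problem~\ref{ProbPair} is ``for all $a$ and $b$''. We also deduce that factor pair Latin squares exist when the order is a product of two primes, although their orders form a set of density zero. In Section~\ref{SecCount}, we give lower and upper bounds for the number of Sudoku pair Latin squares. In Section~\ref{SecMixed}, we answer Problem~\ref{ProbTorus} in the affirmative. There we also answer Vaughan's question for all prime power orders. For general orders, that question remains open.

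\section{Edge-colourings and balanced sets}\label{SecColour}

All graphs in this paper are bipartite and may have multiple edges. A colouring of the edges with $k$ colours is \emph{equitable} if at each vertex all $k$ colours occur equally often. In a $k$-regular graph this means that each colour occurs exactly once at each vertex. The next theorem is due to K\"onig for $k$-regular graphs. The general case follows by splitting every vertex into vertices of degree $k$.

\begin{theorem}[\cite{Konig,deWerra}]\label{ThmKonig}
If every degree of a bipartite graph is divisible by $k$, then the graph has an equitable edge-colouring with $k$ colours.
\end{theorem}

For counting, we use the following theorem of Schrijver. None of the existence results depends on it.

\begin{theorem}[\cite{Schrijver}]\label{ThmSchrijver}
A $k$-regular bipartite graph with $n$ vertices on each side has at least $\left((k!)^2/k^k\right)^n$ equitable edge-colourings with $k$ given colours.
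\end{theorem}

These theorems translate into two standard statements about arrays.

\begin{lemma}\label{LemTwo}
Let $\F$ and $\G$ be frameworks of order $n$. Then there is an array in which all regions of $\F$ and $\G$ are balanced. Moreover, there are at least $(n/e^2)^{n^2}$ such arrays.
\end{lemma}
\begin{proof}
Form a graph with the regions of $\F$ on one side and the regions of $\G$ on the other. For each cell, add an edge between the two regions which contain it. The graph is $n$-regular, and the required arrays are exactly its equitable edge-colourings with the $n$ symbols. The claims follow from Theorems~\ref{ThmKonig} and~\ref{ThmSchrijver}, since $n!\geq(n/e)^n$.
\end{proof}

\begin{lemma}\label{LemShuffle}
Suppose that each of $n$ symbols occurs exactly $k$ times in a table with $k$ rows and $n$ columns. Then the entries can be permuted within the columns so that every row contains every symbol. Moreover, among the $(k!)^n$ ways to choose a permutation of the cells of each column, the proportion of such choices is at least $e^{-kn}$.
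\end{lemma}
\begin{proof}
Form a graph with the columns on one side and the symbols on the other, in which each cell gives an edge between its column and its symbol. The graph is $k$-regular. Given a permutation of each column, colour every edge by the row to which its entry is moved. This is a bijection between the required choices and the equitable edge-colourings with the colours $1,\dots,k$. One such colouring exists by Theorem~\ref{ThmKonig}. By Theorem~\ref{ThmSchrijver}, the proportion is at least $(k!/k^k)^n\geq e^{-kn}$.
\end{proof}

\section{Constructions for Sudoku pair Latin squares}\label{SecPair}

A Sudoku pair Latin square has to balance four partitions of the cells, whereas Lemma~\ref{LemTwo} handles only two. Our approach is to balance the two families of boxes first and to ignore the rows and columns. It turns out that every array obtained in this way is already Latin on a coarse scale.

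\begin{definition}\label{DefStrip}
Let $n=ab=cd$. Let $0=x_0<x_1<\dots<x_r=n$ be the integers from $0$ to $n$ which are divisible by $a$ or by $c$, and let $0=y_0<y_1<\dots<y_s=n$ be those which are divisible by $b$ or by $d$. The $i$th \emph{horizontal strip} is the union of the rows $x_{i-1}+1,\dots,x_i$, and the $j$th \emph{vertical strip} is the union of the columns $y_{j-1}+1,\dots,y_j$. A \emph{block} is the intersection of a horizontal strip and a vertical strip.
\end{definition}

\begin{example}
For $\B_{4,5}$ and $\B_{5,4}$, the numbers $x_i$ are $0,4,5,8,10,12,15,16,20$. Suppose that all boxes of both shapes are balanced. The first eight rows consist of eight $4\times5$ boxes, and the first five rows consist of five $5\times4$ boxes. Hence every symbol occurs exactly $8-5=3$ times in the strip formed by the rows $6$, $7$ and $8$.
\end{example}

The same reasoning applies in general.

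\begin{lemma}\label{LemStrip}
Let $n=ab=cd$.
\begin{itemize}
\item[(i)] Every block lies within one box of $\B_{a,b}$ and within one box of $\B_{c,d}$.
\item[(ii)] If all boxes of $\B_{a,b}$ and $\B_{c,d}$ are balanced in an array, then so are all horizontal and vertical strips.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Every cut which defines $\B_{a,b}$ or $\B_{c,d}$ is one of the cuts which define the blocks.

(ii) Let $T_i$ be the union of the first $x_i$ rows. If $a$ divides $x_i$, then $T_i$ is a disjoint union of $a\times b$ boxes. Otherwise $c$ divides $x_i$, and $T_i$ is a disjoint union of $c\times d$ boxes. In both cases $T_i$ is balanced. Since $T_{i-1}\subseteq T_i$, the horizontal strip $T_i\setminus T_{i-1}$ is balanced as well. For the vertical strips, use the first $y_j$ columns and the numbers $b$ and $d$.
\end{proof}

In the terminology of Hilton~\cite{Hilton}, part (ii) says that the blocks form an outline Latin square. Hilton's theorem turns every outline into a Latin square, and Courtiel and Vaughan~\cite{CV} used it for a single framework. Steps 2 and 3 below are the case of Hilton's argument that we need. We write them out because they are used again in Section~\ref{SecCount}.

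\begin{theorem}\label{ThmMain}
If $n=ab=cd$, then there is a Latin square of order $n$ which realizes both $\B_{a,b}$ and $\B_{c,d}$.
\end{theorem}
\begin{proof}
We construct the square in three steps.
\begin{description}
\item[Step 1:] By Lemma~\ref{LemTwo}, there is an array in which all boxes of both frameworks are balanced. From now on, entries are moved only within blocks. By Lemma~\ref{LemStrip}, all boxes and all strips are therefore balanced throughout the construction.
\item[Step 2:] Consider a horizontal strip with $k$ rows. It contains every symbol $k$ times. By Lemma~\ref{LemShuffle}, we can permute the entries within each column of the strip so that all its rows become balanced. Each column of the strip lies in one block. After doing this in every horizontal strip, all rows are balanced.
\item[Step 3:] Consider a vertical strip. Applying Lemma~\ref{LemShuffle} to its transpose, we can permute the entries within each row of the strip so that all its columns become balanced. Every entry stays in its block and in its row. After doing this in every vertical strip, all columns are balanced, and the rows are still balanced.
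\end{description}
The resulting array is a Latin square in which all boxes are balanced.
\end{proof}

Choosing $(c,d)=(b,a)$ solves Problem~\ref{ProbPair}.

\begin{corollary}\label{CorPair}
An $(a,b)$-Sudoku pair Latin square exists for all positive integers $a$ and $b$.
\end{corollary}

If $p$ and $q$ are primes, then the boxes of order $pq$ are the rows, the columns, the $p\times q$ boxes and the $q\times p$ boxes. Thus we obtain the following extension of the result of~\cite{HH} on the orders $2p$.

\begin{corollary}
A factor pair Latin square of order $pq$ exists for all primes $p$ and $q$.
\end{corollary}

Theorem~\ref{ThmMain} does not extend to three shapes. The following obstruction is of the kind found by Hammer and Hoffman~\cite{HH}, and we include its short proof.

\begin{lemma}\label{LemThree}
Let $n=a_1b_1=a_2b_2=a_3b_3$, where $a_1<a_2<a_3\leq2a_1$. Then no Latin square realizes all three frameworks $\B_{a_i,b_i}$.
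\end{lemma}
\begin{proof}
We have $b_3<b_2<b_1\leq2b_3$. Suppose that such a square exists, and let $\sigma$ be the symbol in the cell $(a_2,b_2)$. The box $[a_1]\times[b_1]$ contains $\sigma$ in some cell $(i,j)$, and $i\leq a_1<a_2$. The box $[a_2]\times[b_2]$ contains $\sigma$ only once, so $b_2<j\leq b_1$. Now both $(i,j)$ and $(a_2,b_2)$ belong to the box $[a_3]\times\{b_3+1,\dots,2b_3\}$, a contradiction.
\end{proof}

Let $\Delta(n)$ be the largest number of divisors of $n$ in an interval of the form $(u,eu]$. Maier and Tenenbaum~\cite{MT} proved that $\Delta(n)$ tends to infinity on a set of integers of natural density one. If $\Delta(n)\geq5$, then three divisors of $n$ lie in an interval $(v,\sqrt e\,v]$. Since $\sqrt e<2$, Lemma~\ref{LemThree} applies and gives the following corollary.

\begin{corollary}
The set of orders for which a factor pair Latin square exists has natural density zero.
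\end{corollary}

\section{Bounds for the number of Sudoku pair Latin squares}\label{SecCount}

Denote the number of $(a,b)$-Sudoku pair Latin squares by $S(a,b)$. We first count the choices made in the proof of Theorem~\ref{ThmMain}.

\begin{theorem}\label{ThmLower}
For all positive integers $a$ and $b$, with $n=ab$, we have
\[
S(a,b)\geq\left(\frac{n}{e^4}\right)^{n^2}.
\]
\end{theorem}
\begin{proof}
Let $\A_1$ be the set of arrays in which all boxes of $\B_{a,b}$ and $\B_{b,a}$ are balanced. Let $\A_2$ consist of the members of $\A_1$ with balanced rows, and let $\A_3$ consist of the members of $\A_2$ with balanced columns. Then $S(a,b)=|\A_3|$, and Lemma~\ref{LemTwo} gives $|\A_1|\geq(n/e^2)^{n^2}$.

Let $\Gamma$ be the group of permutations of the cells which keep each cell in its column and in its horizontal strip. By Lemma~\ref{LemStrip}(i), every element of $\Gamma$ permutes the set $\A_1$. The heights of the horizontal strips add up to $n$. Hence, by Lemmas~\ref{LemStrip}(ii) and~\ref{LemShuffle}, each $A\in\A_1$ is mapped into $\A_2$ by at least $e^{-n^2}|\Gamma|$ elements of $\Gamma$. Counting the pairs $(\pi,A)\in\Gamma\times\A_1$ with $\pi(A)\in\A_2$ in two ways, we obtain
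\[
|\Gamma|\,|\A_2|\geq e^{-n^2}|\Gamma|\,|\A_1|.
\]
The permutations which keep each cell in its row and in its vertical strip permute the set $\A_2$, and the same count gives $|\A_3|\geq e^{-n^2}|\A_2|$. The claim follows by combining the three estimates.
\end{proof}

For an upper bound we use the entropy method of Radhakrishnan~\cite{Radha}, in the form applied to designs by Linial and Luria~\cite{LL}; see also~\cite{Luria}. All logarithms are natural.

\begin{theorem}\label{ThmUpper}
Let $a\leq b$, $n=ab$ and $\varepsilon=\max\{1/a,\,a/b\}$. Then
\[
\log S(a,b)\leq n^2\left(\log n+\int_0^1\log(t^4+6\varepsilon)\,dt\right).
\]
\end{theorem}
\begin{proof}
The four \emph{units} of a cell $z$ are its row, its column and its two boxes. Any two of them have at most $\max\{b,a^2\}=\varepsilon n$ cells in common.

Let $L$ be a uniformly random $(a,b)$-Sudoku pair Latin square. Independently of $L$, give the cells independent uniform times $t_z\in[0,1]$, and reveal the entries in the order of increasing time. Let $N_z$ be the number of symbols which have not appeared in the units of $z$ before the time $t_z$. The entry in $z$ is one of these symbols. Applying the chain rule for entropy to each fixed order and then averaging over the times, we get
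\[
\log S(a,b)\leq\sum_z\mathbb{E}\log N_z.
\]

Fix $L$ and $z$, and condition on $t_z=t$. Each symbol occurs once in each unit of $z$. For all but at most $6\varepsilon n$ symbols these four cells are distinct, and then none of them is $z$. Such a symbol is counted by $N_z$ with probability $(1-t)^4$. Hence the conditional expectation of $N_z$ is at most $n((1-t)^4+6\varepsilon)$. The claim follows by applying Jensen's inequality, integrating over $t$ and summing over $z$.
\end{proof}

By monotone convergence, the integral tends to $\int_0^1\log t^4\,dt=-4$ as $\varepsilon\to0$. Therefore the constant $e^4$ in Theorem~\ref{ThmLower} cannot be decreased.

\begin{corollary}
If $a\to\infty$ and $b/a\to\infty$, then, with $n=ab$,
\[
S(a,b)=\left((1+o(1))\frac{n}{e^4}\right)^{n^2}.
\]
\end{corollary}

\section{Results for frameworks with mixed shapes}\label{SecMixed}

We now turn to a single framework whose regions have different shapes. It is convenient to work with a notion which is more general than a rectangle.

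\begin{definition}
A \emph{product set} of \emph{shape} $a\times b$ is a set $I\times J$, where $I,J\subseteq[n]$, $|I|=a$ and $|J|=b$. Its \emph{height} is $a$. It is a \emph{rectangle} if $I$ and $J$ both consist of consecutive integers.
\end{definition}

In the next theorem, we cut all regions into smaller product sets of one common shape and then fill in these pieces. The divisibility argument at the start of the proof comes from~\cite{CV}.

\begin{theorem}\label{ThmTwoShapes}
Let $n=ab=cd$. If every region of a framework of order $n$ is a product set of shape $a\times b$ or $c\times d$, then the framework is realizable.
\end{theorem}
\begin{proof}
Call a region \emph{red} if its shape is $a\times b$, and \emph{blue} otherwise. Let $g=\gcd(a,c)$, and write $a=g\alpha$ and $c=g\beta$. Since $\alpha b=\beta d$ and $\gcd(\alpha,\beta)=1$, we have $b=h\beta$ and $d=h\alpha$ for some integer $h$. Thus $n=gh\alpha\beta$.

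Suppose that a row meets $N$ red and $M$ blue regions. Then $Nb+Md=n$, that is, $N\beta+M\alpha=g\alpha\beta$. Hence
\begin{equation}\label{EqRow}
\alpha\mid N,\qquad\beta\mid M,\qquad\frac N\alpha+\frac M\beta=g.
\end{equation}
Similarly, if a column meets $N'$ red and $M'$ blue regions, then $N'a+M'c=n$, and so
\begin{equation}\label{EqCol}
\beta\mid N',\qquad\alpha\mid M',\qquad\frac{N'}\beta+\frac{M'}\alpha=h.
\end{equation}

We first give each cell a \emph{type} in $[\alpha]\times[\beta]$. Consider the graph in which every red region is joined to the rows that it meets. By \eqref{EqRow}, all its degrees are divisible by $\alpha$. Using Theorem~\ref{ThmKonig}, colour its edges equitably with the colour set $[\alpha]$. In the same way, \eqref{EqRow} and \eqref{EqCol} allow us to colour equitably the graph of red regions and columns with $[\beta]$, the graph of blue regions and rows with $[\beta]$, and the graph of blue regions and columns with $[\alpha]$. A cell determines two edges, which join its region to its row and to its column. One of them has been coloured from $[\alpha]$ and the other from $[\beta]$. These two colours, in this order, form the type of the cell.

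Fix a type. In every region, the cells of this type form a product set of shape $g\times h$, which we call a \emph{piece}. By \eqref{EqRow}, each row meets exactly $g$ pieces, and by \eqref{EqCol}, each column meets exactly $h$ pieces. Thus the graph of pieces and rows is $g$-regular, and the graph of pieces and columns is $h$-regular. Colour them equitably with $[g]$ and $[h]$, respectively. As above, each cell of this type now receives a pair in $[g]\times[h]$.

Let the symbol of a cell consist of its type and its pair. There are $\alpha\beta gh=n$ symbols. Every pair occurs once in every piece, so all regions are balanced. Given a row, a type and $u\in[g]$, exactly one piece of this type is joined to the row by an edge of colour $u$. The $h$ cells of this piece in the row receive the pairs $(u,1),\dots,(u,h)$. Hence all rows are balanced. The same argument applies to the columns.
\end{proof}

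A rectangle which wraps around the edges of the array is a product set. Hence we have the following answer to Problem~\ref{ProbTorus}.

\begin{corollary}
Every framework of $s\times t$ and $t\times s$ rectangles on a torus is realizable.
\end{corollary}

For ordinary rectangles we can allow any number of shapes, provided that their heights satisfy an arithmetic condition.

\begin{definition}
A finite set $H$ of positive integers is \emph{nested} if the numbers $\gcd(h,h')$, where $h,h'\in H$ and $h\neq h'$, are totally ordered by divisibility.
\end{definition}

\begin{example}
Every set with at most two elements is nested, and so is every finite set of powers of one prime. The set $\{4,6,9\}$ is not nested, since its greatest common divisors include $2$ and $3$.
\end{example}

Let $v_p(h)$ denote the exponent of the prime $p$ in $h$.

\begin{lemma}\label{LemNested}
Let $H\neq\{1\}$ be a nonempty nested set. Then there are $h\in H$ and a prime divisor $p$ of $h$ such that $v_p(h)>v_p(h')$ for all $h'\in H\setminus\{h\}$. Moreover, the set $(H\setminus\{h\})\cup\{h/p\}$ is nested.
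\end{lemma}
\begin{proof}
The case $|H|=1$ is clear. Let $|H|\geq2$, and suppose that there are no such $h$ and $p$. Then each $h\in H$ divides the least common multiple of the other elements, so
\[
h=\lcm\{\gcd(h,h')\mid h'\in H\setminus\{h\}\}.
\]
These greatest common divisors are totally ordered by divisibility, and therefore $h$ is one of them. It follows that $H$ itself is totally ordered by divisibility. But then its largest element does not divide the least common multiple of the others, a contradiction. The last claim holds since $\gcd(h/p,h')=\gcd(h,h')$ for all $h'\in H\setminus\{h\}$.
\end{proof}

The next lemma lowers the heights one prime factor at a time until the regions have become the rows. The way in which aligned regions are found follows~\cite{CV}, where it is used for the shapes $s\times t$ and $t\times s$.

\begin{lemma}\label{LemRecut}
Let $\F$ be a framework whose regions are product sets $I\times J$ in which $I$ consists of consecutive integers, and suppose that the set $H$ of their heights is nested. In any array in which the regions of $\F$ are balanced, the entries can be rearranged so that all rows become balanced while every entry stays in its column and in its region.
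\end{lemma}
\begin{proof}
We use induction on the sum of the elements of $H$. If $H=\{1\}$, then the regions are the rows, and there is nothing to prove. Otherwise, choose $h$ and $p$ as in Lemma~\ref{LemNested}.

Suppose that a given row meets $N_k$ regions of height $k$, for each $k\in H$. Such a region has $n/k$ cells in the row, so
\[
\frac{N_h}{h}=1-\sum_{k\in H\setminus\{h\}}\frac{N_k}{k}.
\]
The right-hand side can be written as a fraction whose denominator is not divisible by $p^{v_p(h)}$. Hence $p$ divides $N_h$.

Let $t_i$ be the number of regions of height $h$ whose first row is $i$, and put $t_i=0$ for $i\leq0$. We have just shown that $p$ divides $t_{i-h+1}+\dots+t_i$ for every $i\in[n]$. By induction on $i$, it divides every $t_i$. Therefore the regions of height $h$ can be divided into groups of $p$ regions with the same rows.

The union of one group is a product set $I\times J$ with $|I|=h$ and $|J|=pn/h$, and it contains every symbol $p$ times. Form a graph with the columns of $J$ on one side and the symbols on the other, in which each cell of $I\times J$ gives an edge between its column and its symbol. The degrees are $h$ and $p$. By Theorem~\ref{ThmKonig}, there is an equitable edge-colouring with the colours $1,\dots,p$. Split $I$ into sets $I_1,\dots,I_p$, each consisting of $h/p$ consecutive rows. In each column of $J$, move the $h/p$ entries of colour $j$ to the rows of $I_j$, for every $j\in[p]$. Every entry stays in its column and in its region, and each set $I_j\times J$ becomes balanced.

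Do this for every group, and replace the regions of the group by $I_1\times J,\dots,I_p\times J$. We obtain a framework $\F'$ with balanced regions, and its set of heights is $(H\setminus\{h\})\cup\{h/p\}$. This set is nested and has a smaller sum. By the induction hypothesis, the rows can be balanced while every entry stays in its column and in its region of $\F'$. The intersection of a column with a region of $\F'$ lies within one region of $\F$. Hence every entry also stays in its region of $\F$.
\end{proof}

\begin{theorem}\label{ThmNested}
A framework with rectangular regions is realizable if the set of the heights of its regions is nested.
\end{theorem}
\begin{proof}
The columns also form a framework. By Lemma~\ref{LemTwo}, there is an array in which all regions and all columns are balanced. The rearrangement of Lemma~\ref{LemRecut} keeps them balanced and balances the rows.
\end{proof}

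The height of a rectangular region divides the order of the framework. If the order is a power of a prime, then the heights are powers of this prime and form a nested set. We have thus answered Vaughan's question for these orders.

\begin{corollary}
If $n$ is a prime power, then every framework of order $n$ with rectangular regions is realizable.
\end{corollary}

\end{document}
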